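\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{The full large deviation principle for time-averaged correlations\\ in the open symmetric simple exclusion process}
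\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric simple exclusion process in a box of size $N$ in contact with reservoirs, and the average of its two-point correlation field over a diffusive time $T$. In dimension one and for nearby reservoir densities, Bodineau and Dagallier obtained large deviation bounds for this field which match close to the steady state. We prove a full large deviation principle for arbitrary reservoir densities, in every dimension $d$, and for every relative growth of $N$ and $T$. The rate function depends on the limit of $T/N^d$. It agrees with the Gaussian functional of Bodineau and Dagallier near the steady state. In general it does not agree globally, because correlations can also be produced by rare macroscopic excursions of the density. The long time and large size limits commute if and only if the steady profile is identically $1/2$.
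\end{abstract}

\section{Introduction}

A diffusive system placed between reservoirs at unequal densities carries a current, and its density fluctuations become correlated over macroscopic distances~\cite{Spohn,MFT}. The Symmetric Simple Exclusion Process with reservoirs (open SSEP) is the simplest lattice gas with this behaviour. Its stationary fluctuations are Gaussian, with an explicit long-range covariance~\cite{Spohn,LMO}. The large deviations of its density are also well understood~\cite{KOV,BDGJL,FLM}.

We ask how unlikely it is to measure a different covariance during a long time $T$. For a fixed system size $N$, the answer is contained in the theory of Donsker and Varadhan~\cite{DV}. Out of equilibrium their functional is not explicit, and its behaviour for large $N$ depends on the observable. In diffusive time units, a change of the density has a cost of order $N^dT$, while a change of the two-point correlations has a cost of order $T$.

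The second scale was studied by Bodineau and Dagallier~\cite{BD} in dimension one, by refining the relative entropy method of Jara and Menezes~\cite{JM}. They introduced affine functionals $J_h$, indexed by non-local biases $h$ of the dynamics. Assuming that the reservoir densities are close, they proved an upper bound in terms of the supremum of $J_h$ over small biases, and a matching lower bound for the regular kernels produced by such biases. This suggests a full large deviation principle with rate function $\cJ=\sup_hJ_h$, the supremum being over all biases. The smallness assumptions and the problem of higher dimensions are discussed in~\cite[Section 2.6]{BD}.\\

In this article we prove a full large deviation principle, with no smallness or regularity assumption on the correlations, for all reservoir densities and in all dimensions (Theorem~\ref{thm_ldp}). Its rate function is in general \emph{not} $\cJ$. There is a family of rate functions $\cF_\tau$, indexed by $\tau=\lim T/N^d\in[0,\infty]$, and the order of limits of~\cite{BD} corresponds to $\tau=\infty$. All of them equal $\cJ$ in an explicit neighbourhood of the steady state. However, $\cF_\infty$ differs from both $\cJ$ and $\cF_0$ unless the steady profile is identically $1/2$ (Theorem~\ref{thm_comp}).

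The proof does not approximate any invariant measure. As in the weak convergence approach of Dupuis and Ellis~\cite{DE}, we view the process conditioned on a rare event as a controlled dynamics. We split the control according to whether its instantaneous cost is moderate or large. The moderate part acts on Gaussian fluctuations and yields $\cJ$. The large part acts during a vanishing fraction of the time. We show that its effect can be reproduced by a solution of the driven hydrodynamic equation, at no greater cost. The only input on local equilibrium is the classical replacement argument of~\cite{GPV,KOV}.\\

Let us mention some related works. For the time-averaged density and current, at speed $N^dT$, Bertini, Gabrielli and Landim~\cite{BGL} showed that the two orders of limits give the same result. For finite dimensional diffusions with small noise, Fleming and James~\cite{FJ} related long time exponential moments both to a Gaussian quantity and to a nonlinear deterministic control problem; our formula for $\cF_\infty$ is in the same spirit. For $\tau<\infty$ the two ends of the time interval contribute to the rate function. Effects of this kind are known for quadratic functionals of Gaussian processes, see~\cite{ZS} and references therein. On a fixed time interval, moderate deviations of the exclusion process are studied in~\cite{GQ}, and recent results on typical fluctuations include~\cite{LS} out of equilibrium and~\cite{GZ} for quadratic fields.\\

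Section~\ref{sec_results} contains the model and the results. Section~\ref{sec_control} gives the estimates on controlled dynamics. The upper and lower bounds are proven in Sections~\ref{sec_upper} and~\ref{sec_lower}, and the rate functions are compared in Section~\ref{sec_comp}. Deterministic facts on excursions are gathered in Appendix~\ref{app}.

\section{Notations and results}\label{sec_results}

\subsection{The microscopic model and the correlation field}

Let $d\geq1$, $D=(-1,1)^d$, $\Lambda_N=\{-N+1,\dots,N-1\}^d$ and $n=N^d$. The reservoir densities are the boundary values of a function $\gamma\in C^2(\bar D)$ with values in $(0,1)$. An edge is a pair $e=(i,j)$ with at least one end in $\Lambda_N$, where $j=i+\mathbf e_\alpha$ for a coordinate vector $\mathbf e_\alpha$. A configuration $\eta\in\{0,1\}^{\Lambda_N}$ is extended by the frozen values $\eta_i=\gamma(i/N)$ at the outer ends of edges. A particle crosses $e=(i,j)$ forwards and backwards with respective rates
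\[
p_e^+=\frac{N^2}2\,\eta_i(1-\eta_j),\qquad p_e^-=\frac{N^2}2\,\eta_j(1-\eta_i).
\]
For $d=1$ this is the model of~\cite{BD}, with arbitrary $\rho_\pm=\gamma(\pm1)$. We write $\Prob$ for the law of the stationary process $(\eta(t))_{t\in\R}$.

The stationary mean $\bar\rho^N_i$ of $\eta_i$ is discrete harmonic, with boundary values $\gamma$. The barriers $\gamma\pm c(1-x_\alpha^2)$ and the maximum principle show that its increments are $O(1/N)$. It therefore converges uniformly to the harmonic function $\bar\rho$ equal to $\gamma$ on $\partial D$, and $\bar\rho$ is Lipschitz. Set
\[
\sigma(r)=r(1-r),\qquad\bar\sigma=\sigma(\bar\rho),\qquad\sigma_*=\min\bar\sigma>0,\qquad\bar\eta_i=\eta_i-\bar\rho_i^N.
\]
The fluctuation field and the time-averaged correlation field are
\[
Y(f)=\frac1{\sqrt n}\sum_{i\in\Lambda_N}\bar\eta_if\Big(\frac iN\Big),\qquad
k^{N,T}(\phi)=\frac1T\int_0^T\frac1n\sum_{i\neq j\in\Lambda_N}\bar\eta_i(t)\bar\eta_j(t)\,\phi\Big(\frac iN,\frac jN\Big)\,dt.
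\]
In the notation of~\cite{BD}, $k^{N,T}=\frac4T\int_0^T\Pi^N_t\,dt$.

\subsection{Heuristics: correlations created by excursions}

Suppose that $\bar\rho$ is constant. Holding the density at a profile $\bar\rho+u$ costs $nI(u)$ per unit time, where
\begin{equation}\label{eq_I}
I(u)=\frac18\int_D\frac{|\nabla u|^2}{\sigma(\bar\rho+u)}.
\end{equation}
Meanwhile the correlation field is close to $n\,u\otimes u$. Doing this during a fraction $t/n$ of the time adds $t\,u\otimes u$ to $k^{N,T}$, at cost $tTI(u)$. Macroscopic excursions are thus visible at speed $T$, although they do not change the time-averaged density. The Gaussian theory charges the same expression with $\sigma(\bar\rho)$ in the denominator, which is more expensive if $u$ moves the density towards $1/2$. The strategy takes a time $tT/n$, so it requires $T\gg n$. For smaller $T$ one expects a few excursions, of amplitude $\sqrt{T/n}$.

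\subsection{The space of correlations}

Fix $s>d$, and let $\cH_s$ be the dual of the Sobolev space $H^s(D\times D)$, with its norm topology. Then $k^{N,T}\in\cH_s$. After extension to a torus, each $\phi\in H^s(D\times D)$ has an absolutely convergent Fourier series, so it is the kernel of a trace class operator. A bounded symmetric operator $k$ on $L^2(D)$ thus defines an element $\phi\mapsto\Tr(k\phi)$ of $\cH_s$. We call $\cK$ the set of these elements. The covariance associated with $k\in\cK$ is the operator $C_k=\bar\sigma+k$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and scalar products in space. Let $A=-\Delta$ with Dirichlet conditions on $D$. Its orthonormal eigenfunctions and its eigenvalues are
\[
\psi_m(x)=\prod_{\alpha=1}^d\sin\frac{\pi m_\alpha(x_\alpha+1)}2,\qquad a_m=\frac{\pi^2|m|^2}4>2,\qquad m\in\{1,2,\dots\}^d.
\]
Let $\cE$ be the set of finite linear combinations of the $\psi_m$. Functions, kernels and quadratic forms are identified with their vectors or matrices in this basis. Infinite symmetric matrices carry the topology of entrywise convergence. For such a matrix $h$ we set $\|\nabla_1h\|^2=\sum_{m,l}a_mh_{ml}^2$. This is finite exactly when $h\in H^1_0(D\times D)$.

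Define the quadratic forms
\begin{equation}\label{eq_C0}
Q(f)=\int_D\bar\sigma|\nabla f|^2,\qquad C_0(f)=\int_0^\infty Q(e^{-tA/2}f)\,dt.
\end{equation}
Then $AC_0+C_0A=2Q$ and $\sigma_*\leq C_0\leq1/4$. The correlation kernel of the steady state is $k_0=C_0-\bar\sigma$.

\subsection{The large deviation principle}

\noindent\textbf{The Gaussian functional.} For symmetric matrices $C$ and $h$, where $h$ has finitely many non-zero entries, let
\begin{equation}\label{eq_J}
J_h(C)=\frac14\Tr\big(hA(C-C_0)\big)-\frac18\Tr(hQhC),\qquad\cJ(C)=\sup_hJ_h(C).
\end{equation}
Note that $\Tr(hAC_0)=\Tr(hQ)$, that $\cJ\geq0$, and that $\cJ(C_0)=0$.\\

\noindent\textbf{Excursions.} For an excess current $w\in L^2(\R\times D;\R^d)$, let $u=\cU w$ be the solution of $\partial_tu=\frac12\Delta u-\nabla\cdot w$ that vanishes on $\partial D$ and at time $-\infty$:
\begin{equation}\label{eq_U}
\langle u_t,\psi_m\rangle=\int_{-\infty}^te^{-a_m(t-r)/2}\langle w_r,\nabla\psi_m\rangle\,dr.
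\end{equation}
The action of $w$ at amplitude $\lambda\geq0$ is
\[
S_\lambda(w)=\frac12\int_\R\int_D\frac{|w|^2}{\sigma(\bar\rho+\lambda u)}
\]
if $0\leq\bar\rho+\lambda u\leq1$ almost everywhere (with $0/0=0$), and $+\infty$ otherwise. Thus $S_1$ is the action of Macroscopic Fluctuation Theory and $S_0$ is its quadratic approximation. One has $S_1(\lambda w)=\lambda^2S_\lambda(w)$. The correlations created by $w$ are
\[
K^\pm(w)=\int_{\R_\pm}u_t\otimes u_t\,dt,\qquad K(w)=K^+(w)+K^-(w).
\]
Introduce the following sets of pairs (matrix, cost):
\begin{align*}
\cA_\tau&=\Big\{\big(K^+(w)+K^-(w'),\ \ell\big):\ S_{\sqrt\tau}(w)+S_{\sqrt\tau}(w')\leq\ell<\infty\Big\},\qquad0\leq\tau<\infty,\\
\cA_\infty&=\Big\{\Big(\sum_jc_jK(w^j),\ \ell\Big):\ \sum_jc_jS_1(w^j)\leq\ell<\infty\Big\},
\end{align*}
where the sums are finite and $c_j>0$. In the first line, $w$ and $w'$ describe excursions which may straddle the times $0$ and $T$ respectively.\\

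\noindent\textbf{The rate function.} With $\bar\cA_\tau$ the closure of $\cA_\tau$, define
\begin{equation}\label{eq_F}
\cF_\tau(C)=\inf\big\{\cJ(C-K)+\ell:\ (K,\ell)\in\bar\cA_\tau\big\}.
\end{equation}
For $k\in\cK$ we write $J_h(k),\cJ(k),\cF_\tau(k)$ for the values at $C_k$. We set $\cF_\tau=+\infty$ on $\cH_s\setminus\cK$.

\begin{theorem}\label{thm_ldp}
Let $d\geq1$, $s>d$, $\tau\in[0,\infty]$, and let $\gamma\in C^2(\bar D)$ take values in $(0,1)$. Then $\cF_\tau$ has compact level sets in $\cH_s$. Along any sequence with $N\to\infty$, $T\to\infty$ and $T/N^d\to\tau$, for all closed $\mathcal C\subset\cH_s$ and open $\mathcal O\subset\cH_s$,
\[
\limsup\frac1T\log\Prob\big(k^{N,T}\in\mathcal C\big)\leq-\inf_{\mathcal C}\cF_\tau,\qquad
\liminf\frac1T\log\Prob\big(k^{N,T}\in\mathcal O\big)\geq-\inf_{\mathcal O}\cF_\tau.
\]
In particular, these bounds hold with $\cF_\infty$ if $T\to\infty$ before $N\to\infty$, and with $\cF_0$ in the opposite order.
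\end{theorem}

The next theorem describes the range of validity of the Gaussian functional.

\begin{theorem}\label{thm_comp}
The following holds on $\cK$.
\begin{itemize}
\item[(i)] For each $\tau$, $\cF_\tau(k)<\infty$ implies $k-k_0\in H^1_0(D\times D)$, and
\[
\sup\big\{J_h:\|\nabla_1h\|\leq\pi\sqrt d\big\}\leq\cF_\tau\leq\cJ.
\]
Moreover, $\cF_\tau(k)=\cJ(k)$ whenever $\|\nabla_1(k-k_0)\|\leq\sigma_*^2/2$.
\item[(ii)] If $\bar\rho\not\equiv1/2$, there is $u\in C_c^\infty(D)$ such that $\cF_\infty(k)<\cF_0(k)\leq\cJ(k)$ for $k=k_0+t\,u\otimes u$ and all large $t$.
\item[(iii)] If $\bar\rho$ is constant, then $\cF_0=\cJ$. If $\bar\rho\equiv1/2$, then $\cF_\tau=\cJ$ for all $\tau$.
\item[(iv)] If $d=1$, $\rho_+$ is fixed and $\rho_-$ is small enough, then $\cF_0\neq\cJ$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $d=1$. For $k\in k_0+H_0^1$ and a bias $h$ vanishing on the boundary, an integration by parts turns the functional $J_h$ of~\cite{BD} into
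\[
\frac18\int\nabla h\cdot\nabla(k-k_0)-\frac18\int\bar\sigma(z)\big\langle\partial_1h(z,\cdot),C_k\partial_1h(z,\cdot)\big\rangle\,dz.
\]
This is~\eqref{eq_J}, and it is continuous in $h\in H^1_0$. On $k_0+H_0^1$, $\cJ$ is therefore the functional called $\mathcal I_\infty$ there. The symmetric test functions of~\cite{BD} are $H^2$ on each side of the diagonal and continuous across it, so they embed in $H^s(D\times D)$ for $1<s<3/2$ (see~\cite[Section 1.4]{Grisvard}). Theorem~\ref{thm_ldp} thus holds in their topology. Together with item (i), it contains their large deviation theorem, with no condition on $\rho_\pm$ and with their small parameter $\eps_B$ replaced by $\pi/2$. By item (ii), their upper bound does not extend to $\mathcal I_\infty$ unless $\rho_-=\rho_+=1/2$.
\end{remark}

\subsection{Conclusion and perspectives}

The proof uses the fact that the drift of the fluctuation field is exactly linear. The method of~\cite{BD} is designed to apply to more general gradient models in dimension one. It also gives quantitative estimates and an approximation of the invariant measure, which we do not obtain. The variational problem~\eqref{eq_F} is not solved explicitly here, and it would be interesting to locate the exact boundary of the region where $\cF_\tau=\cJ$.

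From now on, limits are taken along a fixed sequence $(N,T)$ as in Theorem~\ref{thm_ldp}, which we index by $N$. Constants $c$ may change from line to line and never depend on $N$ or $T$.

\section{Main ingredient: estimates on controlled dynamics}\label{sec_control}

\subsection{Controlled laws}

A trajectory records the edge and the direction of each jump. A \emph{controlled law} is a law $\Q$ on trajectories which agrees with $\Prob$ up to some time, has the jump rates of $\Prob$ after some later time, and has finite relative entropy $H(\Q)$ with respect to $\Prob$. We write $\E$ for its expectation. By Girsanov's theorem for point processes~\cite{Jacod,Leonard}, jumps have predictable rates $q_e^\pm(t)$ under $\Q$, and
\[
H(\Q)=\E\int_\R\xi_t\,dt,\qquad\xi=\sum_{e,\pm}\Big(q_e^\pm\log\frac{q_e^\pm}{p_e^\pm}-q_e^\pm+p_e^\pm\Big).
\]
Let $B$ be an event of positive probability depending on the time interval $[0,T]$. The entropy inequality gives
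\begin{equation}\label{eq_ent}
\Q(B)\log\frac1{\Prob(B)}\leq H(\Q)+\log2.
\end{equation}
Conversely, there is a controlled law with
\begin{equation}\label{eq_cond}
\Q(B)=1,\qquad H(\Q)\leq\log\frac2{\Prob(B)}.
\end{equation}
Indeed, $\Prob(B\,|\,\eta(t_0))\geq\Prob(B)/2$ for $t_0$ negative enough, and one takes $d\Q/d\Prob=\one_B/\Prob(B\,|\,\eta(t_0))$.

Functions on $\Lambda_N$ are extended by zero. For $e=(i,j)$ let $\nabla_ef=N(f_j-f_i)$, and set
\[
\|f\|_N^2=\frac1n\sum_if_i^2,\qquad\|\nabla f\|_N^2=\frac1n\sum_e(\nabla_ef)^2,\qquad\delta_N(f)=\frac{\max_e|\nabla_ef|}{N\sqrt n}.
\]
Let $A_N$ be minus the discrete Dirichlet Laplacian, whose quadratic form is $\|\nabla f\|_N^2$. The $\psi_m$ with all $m_\alpha<2N$ form an orthonormal basis of eigenvectors of $A_N$. The eigenvalues $a_m^N=4N^2\sum_\alpha\sin^2(\pi m_\alpha/4N)$ are at least $\max\{2,|m|^2\}$, and $a_m^N\to a_m$. Under a controlled law,
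\begin{equation}\label{eq_sde}
dY_t(f)=-\frac12Y_t(A_Nf)\,dt+\beta_t(f)\,dt+d\cM_t(f),\qquad
\beta(f)=\frac1{N\sqrt n}\sum_{e,\pm}\pm(q_e^\pm-p_e^\pm)\nabla_ef.
\end{equation}
The martingale $\cM(f)$ has jumps bounded by $\delta_N(f)$. Its predictable bracket grows at rate $\tilde Q^N(f)$, which reduces to $Q^N(f)$ in the absence of control:
\[
\tilde Q^N(f)=\frac1{N^2n}\sum_{e,\pm}q_e^\pm(\nabla_ef)^2,\qquad
Q^N(f)=\frac1n\sum_e\sigma_e(\nabla_ef)^2,\qquad\sigma_e=\frac{\eta_i+\eta_j}2-\eta_i\eta_j\leq\frac12.
\]
We write $Y_m(t)=Y_t(\psi_m)$, and similarly $\beta_m$, $\cM_m$.

The quantity $q\log(q/p)-q+p$ dominates both $(\sqrt q-\sqrt p)^2$ and $(q-p)^2/(2\max\{p,q\})$. Also $\sqrt{\max\{p,q\}}\leq\sqrt p+|\sqrt q-\sqrt p|$. The Cauchy--Schwarz and triangle inequalities therefore give
\begin{equation}\label{eq_beta}
|\beta(f)|\leq\sqrt{2\xi\,Q^N(f)}+\sqrt2\,\delta_N(f)\,\xi,\qquad
\Big|\sqrt{\tilde Q^N(f)}-\sqrt{Q^N(f)}\Big|\leq\delta_N(f)\sqrt\xi.
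\end{equation}

\subsection{A second moment bound}

\begin{lemma}\label{lem_moment}
There are $c$ and $\eps_N\to0$ such that, for each controlled law $\Q$, each interval $J$ and each function $f$ on $\Lambda_N$,
\[
\E\int_JY_t(f)^2\,dt\leq c\big(|J|+H(\Q)\big)\big(\|f\|_N^2+\eps_N\|f\|_\infty^2\big).
\]
\end{lemma}

\begin{proof}
Let $f_r=e^{-rA_N/2}f$. By the spectral theorem, $\int_0^\infty\|\nabla f_r\|_N^2dr=\|f\|_N^2$ and $\int_0^\infty\|\nabla f_r\|_Ndr\leq c\|f\|_N$. The maximum principle and the eigenfunction expansion give
\[
\sqrt n\,\delta_N(f_r)\leq\|f\|_\infty\min\Big\{2,\ \frac cN\sum_m|m|e^{-|m|^2r/2}\Big\}.
\]
Let $\eps_N$ be the integral of this minimum over $r>0$. It tends to zero by dominated convergence.

By~\eqref{eq_sde} and~\eqref{eq_beta}, $|Y_t(f)|\leq|Z_t|+U_t+U_t'$, where
\[
Z_t=\int_{-\infty}^td\cM_r(f_{t-r}),\qquad U_t=\int_0^\infty\sqrt{\xi_{t-r}}\,\|\nabla f_r\|_N\,dr,\qquad U'_t=\sqrt2\int_0^\infty\xi_{t-r}\,\delta_N(f_r)\,dr.
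\]
As $\delta_N(g)\leq\|\nabla g\|_N$, one has $\tilde Q^N(g)\leq(1+2\xi)\|\nabla g\|_N^2$. Hence
\[
\E\int_J(Z_t^2+U_t^2)\,dt\leq c\big(|J|+H(\Q)\big)\|f\|_N^2,\qquad\E\int_JU'_t\,dt\leq\frac{c\,\eps_N}{\sqrt n}H(\Q)\|f\|_\infty.
\]
Finally $|Y(f)|\leq c\sqrt n\|f\|_\infty$, so that $Y(f)^2\leq\frac12Y(f)^2+Z^2+U^2+c\sqrt n\|f\|_\infty U'$.
\end{proof}

\subsection{Local equilibrium}

The next lemma is a form of the replacement lemma of~\cite{GPV,KOV,BDGJL}. We include a proof for the present geometry.

\begin{lemma}\label{lem_le}
Let $J$ be a compact interval. Consider random trajectories on $J$, defined for all $N$ on one probability space, whose laws have relative entropy $O(n)$ with respect to the open SSEP started from some distribution. Assume that, for each $m$, $n^{-1/2}Y_m(t)$ converges in measure as a function of $(t,\omega)$. Then the limits are the coefficients of $\rho_t-\bar\rho$, for a random function $\rho:J\times D\to[0,1]$. Moreover, for each $\alpha$ and each $G\in C(J\times\bar D)$,
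\[
\E\int_J\Big|\frac1n\sum_{e=(i,i+\mathbf e_\alpha)}\sigma_e(t)\,G_t\Big(\frac iN\Big)-\int_D\sigma(\rho_t)G_t\Big|\,dt\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Any limit point of the empirical measures $\pi^N=n^{-1}\sum_i\eta_i\delta_{i/N}$ has a density with values in $[0,1]$, and is determined by its coefficients. This gives $\rho$, and shows that $\pi^N_t\to\rho_t\,dx$ weakly, in measure. Since $\sigma_e$ is bounded, we may assume that $G$ is independent of time and compactly supported in $D$. Only the product $\eta_i\eta_j$ in $\sigma_e$ needs attention.

Let $\iota$ be a continuous probability density with compact support in $(0,1)^d$. For small $\eps>0$, set $\iota_\eps=\eps^{-d}\iota(\cdot/\eps)$ and
\[
V=\frac1{n^2}\sum_{i,z}G\Big(\frac iN\Big)\iota_\eps\Big(\frac zN\Big)\,\eta_i\big(\eta_{i+\mathbf e_\alpha}-\eta_{i+z}\big).
\]
Then $n^{-1}\sum_iG(i/N)\eta_i\eta_{i+\mathbf e_\alpha}=V+\iint G(x)\iota_\eps(y-x)\pi^N(dx)\pi^N(dy)+o(1)$. The double integral is bounded, and tends to $\int G\rho_t^2$ in measure as $N\to\infty$ and then $\eps\to0$. It is thus enough to prove $\limsup\E\int_JV^2dt\leq c\eps$, with $c$ independent of $\eps$.

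Let $\nu=\bigotimes_i\mathrm{Ber}(\gamma(i/N))$, let $\mathcal L$ be the generator, and let $F$ satisfy $\nu(F^2)=1$. For an edge $e$ inside $\Lambda_N$, let $\eta^e$ be the configuration with the two occupation numbers exchanged. Put $d_e^2=\nu\big((F(\eta^e)-F(\eta))^2\big)$ and $\mathcal D=N^2\sum_ed_e^2$. Consider a transition $\eta\to\eta'$ across any edge. Its flux $\mu$ under $\nu$ and the reverse flux $\mu'$ satisfy $\mu'/\mu=1+O(1/N)$. With $F=F(\eta)$ and $F'=F(\eta')$, the two transitions contribute to $\nu(F\mathcal LF)$ the amount
\[
-\mu(F'-F)^2+(\mu-\mu')F'(F'-F)\leq-\frac\mu2(F'-F)^2+\frac c{N^2}\,\mu'F'^2.
\]
Summing, we get $\nu(F\mathcal LF)\leq cn-\mathcal D/c$.

Next, write $\eta_{i+\mathbf e_\alpha}-\eta_{i+z}$ as a telescopic sum along a monotone path whose shape depends only on $z$. This path avoids $i$ and has at most $d\eps N$ edges. For an edge $e=(j,j')$ of the path, the map $\eta\mapsto\eta^e$ changes the sign of $\eta_i(\eta_j-\eta_{j'})$. It multiplies $\nu$ by $1+O(1/N)$, and changes the bounded function $V$ by $O(1/n)$. Hence $|\nu(\eta_i(\eta_j-\eta_{j'})VF^2)|\leq c(N^{-1}+d_e)$. Summing over paths,
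\[
\nu(V^2F^2)\leq c\eps N\Big(\frac1N+\frac1n\sum_ed_e\Big)\leq c\eps\Big(1+\frac{\mathcal D}n\Big).
\]
For a small $c_0>0$ independent of $\eps$, we conclude that $\nu\big(F(\mathcal L+c_0n\eps^{-1}V^2)F\big)\leq cn$. The Feynman--Kac semigroup therefore has norm at most $e^{cnt}$ on $L^2(\nu)$. For the open SSEP started from $\nu$, the expectation of $\exp(c_0n\eps^{-1}\int_JV^2dt)$ is thus at most $e^{cn}$. Since $\min\nu\geq e^{-cn}$, our trajectories have entropy $O(n)$ with respect to that process. The entropy inequality concludes the proof.
\end{proof}

The lemma will be applied after a random shift of time. Assume $H(\Q_N)=O(T)$, and let $t^*$ be an independent time, uniform on an interval of length at least $T$. On a deterministic interval $J$, the entropy of the trajectory with respect to the open SSEP with the same initial law is at most $\E\int_J\xi_t\,dt$. By joint convexity of the relative entropy, for each compact interval $J$,
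\begin{equation}\label{eq_shift}
(\eta(t^*+t))_{t\in J}\text{ has entropy }O(1)\text{ with respect to the open SSEP with the same initial law.}
\end{equation}

\begin{corollary}\label{cor_Q}
If $H(\Q_N)=O(T)$, then $\frac1T\E\int_0^T|Q_t^N(f)-Q(f)|\,dt\to0$ for each $f\in\cE$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem_le} to the shifted process, with $t^*$ uniform on $[-1,T]$ and $J=[0,1]$. By Lemma~\ref{lem_moment}, its assumption holds with $\rho=\bar\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_ldp}}

Let $C^N$ be the matrix with entries $\frac1T\int_0^TY_mY_l\,dt$. The next two propositions are proven in Sections~\ref{sec_upper} and~\ref{sec_lower}.

\begin{proposition}\label{prop_upper}
If $C^N$ converges in probability to a deterministic matrix $C$ under controlled laws $\Q_N$, then $\liminf H(\Q_N)/T\geq\cF_\tau(C)$.
\end{proposition}

\begin{proposition}\label{prop_lower}
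If $\cF_\tau(C)<\infty$, there are controlled laws $\Q_N$ under which $C^N\to C$ in probability, with $\limsup H(\Q_N)/T\leq\cF_\tau(C)$.
\end{proposition}

Let us deduce Theorem~\ref{thm_ldp}.\\

\noindent\textbf{Exponential tightness.} Fix $s'\in(d,s)$. Closed balls of $\cH_{s'}$ are compact in $\cH_s$. Extend test functions to the torus $(\R/4\mathbb Z)^{2d}$, and let $\chi_z(x)=e^{\mathrm i\pi z\cdot x/2}$ for $z\in\mathbb Z^d$. The diagonal terms omitted in $k^{N,T}$ are bounded in $\cH_{s'}$, and $(1+|z|^2+|z'|^2)^2\geq(1+|z|^2)(1+|z'|^2)$. Thus
\[
\|k^{N,T}\|_{\cH_{s'}}\leq c+c\sum_{z\in\mathbb Z^d}(1+|z|^2)^{-s'/2}\,\frac1T\int_0^T|Y_t(\chi_z)|^2dt.
\]
Lemma~\ref{lem_moment} gives, for each controlled law,
\begin{equation}\label{eq_tight}
\E\|k^{N,T}\|_{\cH_{s'}}\leq c\big(1+H(\Q)/T\big).
\end{equation}
Applying this to the law~\eqref{eq_cond}, we find $\Prob(\|k^{N,T}\|_{\cH_{s'}}>R)\leq2e^{-T(R/c-1)}$.\\

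\noindent\textbf{From kernels to matrices.} Assume $H(\Q_N)=O(T)$ and let $k\in\cH_s$. We claim that $k^{N,T}\to k$ in probability if and only if $k\in\cK$ and $C^N\to C_k$ in probability. Since $\bar\eta_i^2=\sigma(\bar\rho^N_i)+(1-2\bar\rho_i^N)\bar\eta_i$, Lemma~\ref{lem_moment} shows that, for $f,g\in C^\infty(\bar D)$,
\[
\E\Big|k^{N,T}(f\otimes g)+\int_D\bar\sigma fg-\frac1T\int_0^TY_t(f)Y_t(g)\,dt\Big|\to0,\qquad
\limsup\frac1T\E\int_0^TY_t(f)^2dt\leq c\|f\|^2.
\]
Recall that the products $f\otimes g$ are total in $H^s$. If $k^{N,T}\to k$, then $|k(f\otimes g)|\leq c\|f\|\|g\|$, so $k\in\cK$ and $C^N\to C_k$. Conversely, suppose $C^N\to C_k$. Approximating $f,g$ in $L^2$ by elements of $\cE$, we get $k^{N,T}(f\otimes g)\to k(f\otimes g)$ in probability. As $k^{N,T}$ is tight in $\cH_s$ by~\eqref{eq_tight}, the claim follows.\\

\noindent\textbf{Local bounds.} Let $B(k,r)$ denote a ball of $\cH_s$. Proposition~\ref{prop_lower}, the claim and~\eqref{eq_ent} give
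\[
\liminf\frac1T\log\Prob\big(k^{N,T}\in B(k,r)\big)\geq-\cF_\tau(k),\qquad r>0.
\]
Suppose now that the corresponding $\limsup$ is larger than $-\ell$ for every $r>0$. Along a subsequence, there are then radii $r_N\to0$ with $\Prob(k^{N,T}\in B(k,r_N))\geq e^{-\ell T}$. By~\eqref{eq_cond}, the claim and Proposition~\ref{prop_upper}, $\cF_\tau(k)\leq\ell$.

These local bounds and exponential tightness give the large deviation principle, with a good rate function~\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. The iterated limits follow by choosing $T\geq N^{d+1}$, respectively $N\geq T^2$, so as to approach the inner limit.\qed

\section{Long-time behaviour: the upper bound}\label{sec_upper}

In this section we prove Proposition~\ref{prop_upper}. Passing to a subsequence, we may assume that $H(\Q_N)/T$ has a finite limit.

\subsection{Splitting of the fluctuation field}

We start with the subsequence splitting argument of Kadec and Pe\l czy\'nski. Along a further subsequence, $\frac1T\E\int\xi\one_{\xi\leq R}\,dt$ converges for each integer $R$, and these limits increase to a finite value. If $R_N\to\infty$ slowly enough, $\frac1T\E\int\xi\one_{\xi\leq R_N}dt$ converges to that value. We can thus choose $R_N\to\infty$ with $R_N\leq\min\{N,\sqrt T\}$ and
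\begin{equation}\label{eq_RN}
\lim_{R\to\infty}\limsup_{N\to\infty}\frac1T\E\int_\R\xi\one_{R<\xi\leq R_N}\,dt=0.
\end{equation}
Set $\xi'=\xi\one_{\xi\leq R_N}$ and $\xi''=\xi-\xi'$. By~\eqref{eq_sde}, $Y_m=X_m+W_m+Z_m$, where
\begin{gather*}
X_m(t)=\int_{-\infty}^te^{-a_m^N(t-r)/2}\one_{\xi_r\leq R_N}\big(\beta_m(r)\,dr+d\cM_m(r)\big),\\
W_m(t)=\int_{-\infty}^te^{-a_m^N(t-r)/2}\one_{\xi_r>R_N}\beta_m(r)\,dr,\qquad
Z_m(t)=\int_{-\infty}^te^{-a_m^N(t-r)/2}\one_{\xi_r>R_N}\,d\cM_m(r).
\end{gather*}
For a process $F\geq0$, let $\Eb[F]$ be the supremum of $|J|^{-1}\E\int_JF\,dt$ over bounded intervals $J$ of length at least $T$.

\begin{lemma}\label{lem_split}
For each $m$, $\sup_t\E X_m(t)^2=O(R_N)$, and $X_m^2$ is uniformly integrable in the sense that
\[
\lim_{R\to\infty}\limsup_{N\to\infty}\Eb\big[X_m^2\one_{|X_m|>R}\big]=0.
\]
Moreover $\Eb[Z_m^2]\to0$, $\Eb[|W_m|]\to0$ and $\Eb[W_m^2]=O(1)$. In particular, $(Y_m-W_m)^2$ is also uniformly integrable.
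\end{lemma}

\begin{proof}
By~\eqref{eq_beta}, $|\beta_m|\leq c(\sqrt\xi+\xi/N)$ and $\tilde Q^N(\psi_m)\leq c(1+\xi/N^2)$. On $\{\xi\leq R_N\}$ these are at most $c\sqrt\xi$ and $c$. This gives the first bound.

The stochastic integral in $X_m(t)$ has bounded bracket and bounded jumps, hence a bounded fourth moment. The drift accumulated on $\{\xi\leq R\}$ is at most $c\sqrt R$. The square of the remaining drift has $\Eb$-mean at most $\frac cT\E\int\xi\one_{R<\xi\leq R_N}dt$. Uniform integrability thus follows from~\eqref{eq_RN}. Next,
\[
\Eb[Z_m^2]+\Eb[|W_m|]\leq\frac cT\E\int\Big(\sqrt{\xi''}+\frac{\xi''}N\Big)dt\leq\frac c{\sqrt{R_N}}.
\]
The bound on $W_m^2$ follows from $W=Y-X-Z$ and Lemma~\ref{lem_moment}.
\end{proof}

Define
\[
C^X=\frac1T\int_0^TX\otimes X\,dt,\qquad K^N=\frac1T\int_0^TW\otimes W\,dt,\qquad\ell'_N=\frac1T\int_\R\xi'\,dt,\qquad\ell''_N=\frac1T\int_\R\xi''\,dt.
\]
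Separating the cases $|X_m|\leq R$ and $|X_m|>R$, Lemma~\ref{lem_split} gives $\Eb[|X_mW_l|]\to0$. Hence $C^N-C^X-K^N\to0$ in probability. The two parts are handled by the following lemmas.

\begin{lemma}\label{lem_gauss}
For each finite symmetric matrix $h$, $\big(J_h(C^X)-\ell'_N\big)_+\to0$ in probability.
\end{lemma}

\begin{lemma}\label{lem_exc}
The distance from $(K^N,\ell''_N)$ to $\cA_\tau$ tends to zero in probability, for the metric $|\ell-\ell'|+\sum_{m,l}2^{-|m|-|l|}\min\{1,|K_{ml}-K'_{ml}|\}$.
\end{lemma}

Assuming them, let us prove Proposition~\ref{prop_upper}. The variables $(C^X,K^N,\ell'_N,\ell''_N)$ are tight. Any limit in law $(C',K,\ell',\ell'')$ satisfies, almost surely, $C'+K=C$, $\cJ(C')\leq\ell'$ and $(K,\ell'')\in\bar\cA_\tau$. Thus $\cF_\tau(C)\leq\ell'+\ell''$. Since $\E[\ell'_N+\ell''_N]=H(\Q_N)/T$, Fatou's lemma concludes.\qed

\subsection{The Gaussian part}

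\begin{proof}[Proof of Lemma~\ref{lem_gauss}]
Only the finitely many modes on which $h$ acts are involved. Let $g=\frac12\sum_m(hX)_m\psi_m$. It\^o's formula gives
\[
\Big[\frac14X\cdot hX\Big]_0^T=\int_0^T\Big(-\frac14hX\cdot A_NX+\one_{\xi\leq R_N}\Big(\beta(g)+\frac14\Tr(h\tilde Q^N)\Big)\Big)dt+\text{martingale}.
\]
The left-hand side is $O(R_N)=o(T)$ in $L^1$, and the martingale has variance $O(T)$. On $\{\xi\leq R_N\}$, \eqref{eq_beta} yields
\[
\beta(g)\leq\xi'+\frac12Q^N(g)+\frac{c|X|}{\sqrt n},\qquad\Tr(h\tilde Q^N)=\Tr(hQ^N)+o(1).
\]
The mean time spent in $\{\xi>R_N\}$ is $O(T/R_N)$. The entries of $Q^N$ are bounded and $|X|^2$ is uniformly integrable, so Corollary~\ref{cor_Q} allows us to replace $Q^N$ by $Q$ in both terms. Dividing by $T$, we find, up to an error vanishing in $L^1$,
\[
\frac14\Tr(hAC^X)-\frac14\Tr(hQ)-\frac18\Tr(hQhC^X)\leq\ell'_N.
\]
The left-hand side is $J_h(C^X)$.
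\end{proof}

\subsection{The excursion part}

We approximate $W$ by a macroscopic excursion on each of a sequence of time windows. Fix $M\geq1$ and $\eps\in(0,1)$, and write $|x|_M^2=\sum_{|m|\leq M}x_m^2$. Let $L=2e^2/(\eps^2\sigma_*)$. Let $\theta$ be the continuous function equal to $0$ outside $[1,L-1]$, to $1-\eps$ on $[2,L-2]$, and affine in between. Define
\[
\Theta=\one_{[0,L]}+\Theta_1,\qquad\Theta_1(r)=\frac{e^r\one_{r\leq2}+e^{r-L+2}\one_{r\leq L}}{\eps\sigma_*},\qquad
\zeta(t)=\Big(\int_\R\Theta(r-t)\,\xi''_r\,dr\Big)^{1/2}.
\]
Note that $\int\Theta_1=\eps L$. A time $t$ is called \emph{good} if $\zeta(t)=0$, or if there is $w$ such that $w$ and $\cU w$ vanish outside the time interval $(t,t+L)$ and
\begin{equation}\label{eq_good}
nS_1(w)<(1+\eps)\zeta(t)^2,\qquad\int_t^{t+L}\big|\sqrt n\,(\cU w)_r-\theta(r-t)W(r)\big|_M^2\,dr<\eps\,\zeta(t)^2.
\end{equation}
Otherwise $t$ is \emph{bad}. These events are measurable, as~\eqref{eq_good} is an open condition on $(\zeta,W)$. If $\zeta(t)=0$, then $W$ vanishes up to time $t+L$.

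Since $|W|_M^2$ can be of order $n$, bad times can only be neglected if their frequency is $o(1/n)$. This is the key estimate.

\begin{lemma}\label{lem_bad}
If $t^*$ is an independent time, uniform on $[-L,T]$, then $t^*$ is bad with probability $o(1/n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem_exc}, assuming Lemma~\ref{lem_bad}]
Let $t_0$ be an independent time, uniform on $(-L,0]$. Consider the times $t_j=t_0+jL<T$, $j\geq0$. For a process $F\geq0$, one has $\E\sum_jF(t_j)=\frac1L\E\int_{-L}^TF\,dt$. If $t_j$ is good and $\zeta(t_j)>0$, pick $w^j$ as in~\eqref{eq_good}; otherwise let $w^j=0$. The pairs $(w^j,\cU w^j)$ have disjoint time supports, so $w=\sum_jw^j$ satisfies
\[
nS_1(w)\leq(1+\eps)\sum_j\zeta(t_j)^2\leq(1+\eps)\big(T\ell''_N+E_1\big),\qquad\int_0^T\big|W-\sqrt n\,\cU w\big|_M^2\,dt\leq E_2.
\]
Here $E_1=\sum_j\int\Theta_1(r-t_j)\xi''_r\,dr$, and
\[
E_2=\sum_j\Big(2\eps\,\zeta(t_j)^2+\int_{t_j}^{t_j+L}\big(2(1-\theta(r-t_j))^2+\one_{t_j\text{ bad}}\big)|W(r)|_M^2\,dr\Big).
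\]
These errors do not depend on the choice of the $w^j$. One has $\E E_1\leq\eps H(\Q_N)$. As $\int_0^L(1-\theta)^2\leq2\eps L$ and $\Eb[|W|_M^2]=O(1)$, the first two terms of $E_2$ have mean at most $c\eps(T+2L)$, with $c$ independent of $\eps$. For the last term, use $|W|_M^2\leq cn+2|Y-W|_M^2$. Lemma~\ref{lem_bad} and the uniform integrability of $|Y-W|_M^2$ show that its mean is $o(T)$.

Let $\tau_N=T/n$, $\hat w=w/\sqrt{\tau_N}$ and $\hat u=\cU\hat w$. Given $\delta>0$, take $\eps$ small and then $N$ large. With probability at least $1-\delta$, $\ell''_N$ is bounded by a constant depending on $\delta$, and
\[
S_{\sqrt{\tau_N}}(\hat w)=\frac{S_1(w)}{\tau_N}\leq\ell''_N+\delta,\qquad
\max_{|m|,|l|\leq M}\Big|K^N_{ml}-\int_0^T\hat u_m\hat u_l\,dt\Big|\leq\delta.
\]
As $M$ and $\delta$ are arbitrary, it remains to show that, on this event, the pair $\big(\int_0^T\hat u\otimes\hat u\,dt,\ \ell''_N+\delta\big)$ is within $o(1)$ of $\cA_\tau$.

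Suppose $\tau=\infty$. At most two windows are not contained in $[0,T]$, and $|\cU w|\leq1$. Thus $\int_0^T\hat u\otimes\hat u\,dt=\tau_N^{-1}K(w)+O(L/\tau_N)$, as required.

Suppose $\tau<\infty$. Cut $\hat w$ at some $t_j\in(0,T)$, and translate the right-hand piece by $-T$. This gives $w',w''$ whose actions add up to that of $\hat w$, with $\int_0^T\hat u\otimes\hat u\,dt=K^+(w')+K^-(w'')$. If $\tau>0$, it suffices to multiply $w'$ and $w''$ by $\sqrt{\tau_N/\tau}\to1$.

If $\tau=0$, let $B\subset\R\times D$ be the set where $\sqrt{\tau_N}|\cU w'|>\tau_N^{1/4}$. Both $w'$ and $\cU w'$ are bounded in $L^2$, by~\eqref{eq_energy}. So $|B|=O(\tau_N^{1/2})$, and $w'\one_B\to0$ in $L^1$. By~\eqref{eq_U}, each mode of $\cU(w'\one_B)$ tends to zero in $L^2(\R)$. Moreover $S_0(w'\one_{B^c})\leq(1+\tau_N^{1/4}/\sigma_*)S_{\sqrt{\tau_N}}(w')$. We replace $w'$ by $w'\one_{B^c}$, and do the same for $w''$.
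\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_bad}]
Suppose that, along a subsequence, $t^*$ is bad with probability $p_N\geq c_0/n$, where $c_0>0$. Condition on this event and move the origin of time to $t^*$. Write $\E'$ for the resulting expectation, $\zeta=\zeta(0)>0$, and $\lambda_N=\zeta/\sqrt n$. The time $0$ is now bad almost surely. We show that it is good for some large $N$.\\

\noindent\textbf{Step 1: effect of the conditioning.} If $P=pP'+(1-p)P''$, the relative entropies with respect to any reference probability satisfy $pH(P')\leq H(P)+\log2$. By~\eqref{eq_shift}, the conditioned trajectory therefore has entropy $O(n)$ on each compact interval $J$. Next, a variable $F\geq0$ satisfies $\E'F\leq R+p_N^{-1}\E[F\one_{F>R}]$ for all $R$. The uniform integrability in Lemma~\ref{lem_split} thus gives
\begin{equation}\label{eq_YW}
\frac1n\E'\int_J(Y_m-W_m)^2\,dt\to0\qquad\text{for each }m\text{ and }J.
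\end{equation}
As $w=0$ does not satisfy~\eqref{eq_good}, one has $\eps\zeta^2\leq\int_0^L|W|_M^2\,dt$. With~\eqref{eq_YW} and $|Y_m|\leq c\sqrt n$, this shows that $\lambda_N$ is tight.\\

\noindent\textbf{Step 2: passing to the limit.} By~\eqref{eq_beta}, we can write $\zeta^{-1}\beta_m\one_{\xi>R_N}=b_m^N+\tilde b_m^N$, with $|b_m^N|\leq c\sqrt{\xi''}/\zeta$ and $|\tilde b_m^N|\leq c\,\xi''/(\zeta N\sqrt n)$. By definition of $\zeta$,
\[
\int\Theta\,(b_m^N)^2\,dt\leq c,\qquad\int\Theta\,|\tilde b_m^N|\,dt\leq\frac{c\lambda_N}N,
\]
where $c$ depends on $m$. Balls of $L^2(\Theta\,dt)$ are compact and metrisable for the weak topology. By Skorokhod's theorem, we can realise a subsequence of the conditioned processes on one probability space so that, almost surely, $\lambda_N\to\lambda<\infty$ and $b_m^N\to b_m$ weakly for each $m$. On $(-\infty,L]$, the weight $\Theta(r)$ is comparable to $e^r$, and $a_m^N\geq2$. Therefore
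\begin{equation}\label{eq_Wlim}
\frac{W_m(t)}\zeta\longrightarrow u_m(t):=\int_{-\infty}^te^{-a_m(t-r)/2}b_m(r)\,dr,\qquad t\leq L,
\end{equation}
boundedly on compact intervals. By~\eqref{eq_YW}, $Y_m/\sqrt n\to\lambda u_m$ in measure, so Lemma~\ref{lem_le} applies. The $\lambda u_m(t)$ are the coefficients of $\rho_t-\bar\rho$, with $0\leq\rho\leq1$. Along a further subsequence, almost surely, $Q^N_t(f)\to\int_D\sigma(\rho_t)|\nabla f|^2$ in $L^1_{\rm loc}((-\infty,L])$ for all $f\in\cE$. Fix a realisation for which all these limits hold.\\

\noindent\textbf{Step 3: the limiting current.} Let $g_t=\sum_mg_m(t)\psi_m$ be a finite sum, with bounded coefficients of compact support in $(-\infty,L]$. By~\eqref{eq_beta},
\[
\frac{\beta(g)\one_{\xi>R_N}}\zeta\leq\frac{\xi''}{\zeta^2}+\frac12Q^N(g)+\frac{c\,\xi''}{\zeta N\sqrt n}.
\]
Integrate against $\Theta$ and let $N\to\infty$:
\[
\int\Theta\sum_mg_mb_m\,dt\leq1+\frac12\iint\Theta\,\sigma(\rho)|\nabla g|^2.
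\]
The left-hand side is thus a linear form in $\nabla g\in L^2(\Theta\sigma(\rho)\,dt\,dx)$, of norm at most $\sqrt2$. Let $v$ represent it, and set $w=\sigma(\rho)v$. Then $b_m=\langle w,\nabla\psi_m\rangle$. On $(-\infty,L]$ we therefore have
\[
u=\cU w,\qquad\rho=\bar\rho+\lambda u,\qquad\frac12\iint\Theta\,\frac{|w|^2}{\sigma(\bar\rho+\lambda u)}\leq1.
\]

\noindent\textbf{Step 4: conclusion.} The weight in~\eqref{eq_cut} is at most $\Theta$. Lemma~\ref{lem_cut} thus gives a current $w^\theta$, supported in $[1,L-1]$, with $\cU w^\theta=\theta u$ and $S_\lambda(w^\theta)\leq1$. By Lemma~\ref{lem_reg}, there is a $\lambda$-regular $\hat w$, with $\hat w$ and $\cU\hat w$ supported in $(0,L)$, such that $S_\lambda(\hat w)<1+\eps$ and $\int\|\cU\hat w-\theta u\|^2dt<\eps$. Regularity implies $S_{\lambda_N}(\hat w)\to S_\lambda(\hat w)$. Finally,
\[
nS_1(\lambda_N\hat w)=\zeta^2S_{\lambda_N}(\hat w),\qquad\sqrt n\,\cU(\lambda_N\hat w)=\zeta\,\cU\hat w.
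\]
In view of~\eqref{eq_Wlim}, $\lambda_N\hat w$ satisfies~\eqref{eq_good} at $t=0$ for large $N$. This is a contradiction.
\end{proof}

\section{The lower bound}\label{sec_lower}

We prove Proposition~\ref{prop_lower} by running two kinds of control on disjoint time intervals. Both are given by a predictable field $(v_e)$ with $|v_e|\leq c\sqrt n$, through $q_e^\pm=p_e^\pm\big(1\pm v_e/(N\sqrt n)\big)$. Then
\begin{equation}\label{eq_field}
\beta(f)=\frac1n\sum_e\sigma_ev_e\nabla_ef,\qquad\xi=\frac{1+O(1/N)}{2n}\sum_e\sigma_ev_e^2,\qquad\tilde Q^N(f)=\big(1+O(1/N)\big)Q^N(f).
\end{equation}

\subsection{Producing a Gaussian covariance}

A large bias acting on the fluctuation field could destabilise the macroscopic density. To avoid this, we let the bias act on an auxiliary process which is stable by construction.

\begin{lemma}\label{lem_lowG}
Let $\cJ(C')<\infty$ and $M\geq d$, and let $t_2-t_1\sim T$. Consider a control up to time $t_1$, with entropy $O(T)$ and with $\E Y_m(t_1)^2=o(T)$ for each $m$. It can be continued on $[t_1,t_2]$, at a cost of at most $T\cJ(C')+o(T)$, so that $\E Y_m(t_2)^2=o(T)$ for each $m$ and
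\[
\frac1T\int_{t_1}^{t_2}Y_mY_l\,dt\to C'_{ml}\quad\text{in probability},\qquad|m|,|l|\leq M.
\]
\end{lemma}

\begin{proof}
Restrict all vectors and matrices to the modes $|m|\leq M$. The matrix $C'$ is positive definite. Indeed, for $h=-t\,x\otimes x$ with $x\neq0$, $J_h(C')$ diverges as $t\to\infty$ if $x\cdot C'x<0$ or if $C'x=0$. The concave quadratic function $h\mapsto J_h(C')$ therefore has a maximiser $h$. With $B=\frac12(A-Qh)$, the first order condition gives
\begin{equation}\label{eq_lyap}
BC'+C'B^{\mathsf T}=Q,\qquad\frac18\Tr(hQhC')=J_h(C')\leq\cJ(C').
\end{equation}
As $C'$ and $Q$ are positive definite, the eigenvalues of $B$ have positive real parts. In particular, $C'$ is the only solution of the first equation.

Define $X$ and the field by
\[
X(t_1)=0,\qquad dX=-BX\,dt+d\cM,\qquad v_e(t)=\frac12\sum_m\big(h\hat X(t-)\big)_m\nabla_e\psi_m,
\]
where $\hat X$ is the projection of $X$ on the ball of radius $\sqrt n$. This is well posed: by~\eqref{eq_sde}, $X$ jumps with $Y$ and solves a Lipschitz differential equation between jumps. The matrix $e^{-tB}$ decays exponentially, and $\cM$ has bounded jumps and a bracket growing at a bounded rate. Hence $\sup_t\E|X(t)|^4\leq c$. The entropy is thus $O(T)$, and Corollary~\ref{cor_Q} applies.

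It\^o's formula for $X\otimes X$ now shows that $\bar C=\frac1T\int_{t_1}^{t_2}X\otimes X\,dt$ satisfies $B\bar C+\bar CB^{\mathsf T}\to Q$ in $L^1$. So $\bar C\to C'$ in $L^1$. By~\eqref{eq_field}, the cost divided by $T$ converges to $\frac18\Tr(hQhC')$, which is bounded in~\eqref{eq_lyap}. Moreover $\beta=\frac12Q^Nh\hat X$, so that
\[
\frac d{dt}(Y-X)=-\frac12A_N(Y-X)+\frac12\big[(A-A_N)X+Q^Nh\hat X-QhX\big].
\]
By Corollary~\ref{cor_Q} and the fourth moment bound, the time integral of the square of the last bracket has mean $o(T)$. Thus $\E\int_{t_1}^{t_2}|Y-X|^2dt=o(T)$, which proves the convergence. Finally, $|\beta_m|\leq c|X|$ for every fixed $m$, and~\eqref{eq_sde} gives $\E Y_m(t_2)^2=o(T)$.
\end{proof}

\subsection{Producing an excursion}

The notion of $\lambda$-regular current is defined in Appendix~\ref{app}.

\begin{lemma}\label{lem_lowE}
Let $w$ be $\lambda$-regular, with $w$ and $u=\cU w$ supported in $[-L,L]$. Let $\zeta_N\to\infty$ with $\zeta_N/\sqrt n\to\lambda$. There is a deterministic field on $[-L,L]$ with the following property. For any initial laws with $\E Y_m(-L)^2=o(\zeta_N^2)$ for each $m$,
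\[
\E\sup_{|t|\leq L}\Big|\frac{Y_m(t)}{\zeta_N}-u_m(t)\Big|^2\to0\quad\text{for each }m,\qquad\frac1{\zeta_N^2}\E\int_{-L}^L\xi\,dt\to S_\lambda(w).
\]
\end{lemma}

\begin{proof}
The function $V=w/\sigma(\bar\rho+\lambda u)$ is continuous. For $e=(i,i+\mathbf e_\alpha)$, take $v_e(t)=\zeta_NV^\alpha(t,i/N)$. The entropy is $O(n)$, and $\beta_m/\zeta_N$ is bounded. By~\eqref{eq_sde} and Doob's inequality,
\[
\frac{Y_m(t)}{\zeta_N}=\int_{-L}^te^{-a_m^N(t-r)/2}\,\frac{\beta_m(r)}{\zeta_N}\,dr+\text{error},
\]
where the supremum of the error vanishes in $L^2$. By Skorokhod's theorem, along subsequences we may assume that each $\beta_m/\zeta_N$ converges weakly in $L^2([-L,L])$, almost surely. The integral then converges uniformly to some $\tilde u_m$. Lemma~\ref{lem_le} and~\eqref{eq_field} identify the limit of $\beta_m/\zeta_N$ as $\langle\sigma(\rho)V,\nabla\psi_m\rangle$, with $\rho=\bar\rho+\lambda\tilde u\in[0,1]$. Thus
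\[
\tilde u=\cU\big(\sigma(\bar\rho+\lambda\tilde u)V\big).
\]
The function $u$ solves the same equation. By~\eqref{eq_energy}, $\|\tilde u_t-u_t\|^2\leq c\int_{-L}^t\|\tilde u_r-u_r\|^2dr$, so $\tilde u=u$. The cost converges by Lemma~\ref{lem_le} and~\eqref{eq_field}.
\end{proof}

\subsection{Conclusion of the lower bound}

Fix $M$, a matrix $C'$ with $\cJ(C')<\infty$, and a pair $(K,\ell)\in\cA_\tau$ built from regular currents. Take $L$ such that these currents and their images by $\cU$ are supported in $[-L,L]$. We construct controlled laws with $\limsup H(\Q_N)/T\leq\cJ(C')+\ell$, under which $C^N_{ml}\to(C'+K)_{ml}$ in probability for $|m|,|l|\leq M$. Proposition~\ref{prop_lower} then follows from Lemma~\ref{lem_reg} and a diagonal argument.

If $\tau<\infty$, then $K=K^+(w)+K^-(w')$. Take $\zeta_N=\sqrt T$ and $\lambda=\sqrt\tau$. Apply Lemma~\ref{lem_lowE} with $w$ on $[-L,L]$, then Lemma~\ref{lem_lowG} on $[L,T-L]$, then Lemma~\ref{lem_lowE} with $w'$ on $[T-L,T+L]$. The three intervals contribute $K^+(w)$, $C'$ and $K^-(w')$ to the limit of $C^N$.

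If $\tau=\infty$, then $K=\sum_jc_jK(w^j)$. Take $\zeta_N=\sqrt n$ and $\lambda=1$. Starting at time $0$, perform the excursion $w^j$ a number $\lfloor c_jT/n\rfloor$ of times, for each $j$. Each excursion is followed by an uncontrolled period of length $\sqrt n$. This takes a total time $O(T/\sqrt n)=o(T)$. During an uncontrolled period starting at $t'$,
\[
\E Y_m(t)^2\leq e^{-2(t-t')}\,\E Y_m(t')^2+c.
\]
Since $Y_m^2\leq cn$, each excursion starts with $\E Y_m^2\leq c$. Lemma~\ref{lem_lowE} holds for arbitrary sequences of such initial laws, so it holds uniformly over the excursions. An excursion of type $j$ and the following period thus contribute $nK(w^j)$ to $\int Y\otimes Y\,dt$, up to an error $o(n)$ in $L^1$ in each entry. Their cost is $nS_1(w^j)+o(n)$. The sum of these contributions is $TK+o(T)$, at cost at most $T\ell+o(T)$. We apply Lemma~\ref{lem_lowG} on the rest of $[0,T]$.\qed

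\section{Comparison with the Gaussian functional}\label{sec_comp}

In this section we prove Theorem~\ref{thm_comp}. Since $(0,0)\in\cA_\tau$, one has $\cF_\tau\leq\cJ$. Let
\[
\Phi_h(K)=\frac14\Tr(hAK)-\frac18\Tr(hQhK)
\]
be the linear part of $J_h$. By~\eqref{eq_F},
\begin{equation}\label{eq_crit}
\Phi_h(K)\leq\ell\ \text{ for all }(K,\ell)\in\cA_\tau\quad\Longrightarrow\quad J_h\leq\cF_\tau.
\end{equation}
For $w\in L^2$ and $z=\cU w$, differentiating $\langle z_t,hz_t\rangle$ gives, for $-\infty\leq a<b\leq\infty$,
\begin{equation}\label{eq_id}
\int_a^b\Phi_h(z_t\otimes z_t)\,dt=\frac12\int_a^b\!\!\int_D\frac{|w|^2-|w-\frac12\bar\sigma\nabla(hz)|^2}{\bar\sigma}+\frac14\langle z_a,hz_a\rangle-\frac14\langle z_b,hz_b\rangle,
\end{equation}
where $z_{\pm\infty}=0$.\\

\noindent\textbf{Proof of (i).} One has $S_\lambda(w)\geq2\iint|w|^2$. By~\eqref{eq_energy}, each $(K,\ell)\in\bar\cA_\tau$ therefore satisfies $K\geq0$ and $\Tr(AK)\leq2\ell$. As $\min_ma_m=\pi^2d/4$,
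\[
\langle hu,Au\rangle\leq\|\nabla_1h\|\,\|u\|\,\|\nabla u\|\leq2\|\nabla u\|^2\qquad\text{if }\|\nabla_1h\|\leq\pi\sqrt d.
\]
For such $h$ we get $\Phi_h(K)\leq\frac12\Tr(AK)\leq\ell$ on $\cA_\tau$, and~\eqref{eq_crit} applies.

If $\cF_\tau(k)<\infty$, write $C_k=C'+K$ with $\cJ(C')<\infty$ and $\Tr(AK)<\infty$. Both matrices are non-negative (for $C'$, see the proof of Lemma~\ref{lem_lowG}), so both are bounded operators. Then $\|\nabla_1K\|^2\leq c\Tr(AK)<\infty$. Also $J_h(C')\geq\frac14\Tr(hA(C'-C_0))-c\|\nabla_1h\|^2$ for all $h$, which forces $\|\nabla_1(C'-C_0)\|<\infty$. Thus $k-k_0\in H^1_0$.

Finally, if $\|\nabla_1(k-k_0)\|\leq\sigma_*^2/2$, then $C_k\geq\sigma_*/2$, and
\[
J_h(k)\leq\frac{\sigma_*^2}8\|\nabla_1h\|-\frac{\sigma_*^2}{16}\|\nabla_1h\|^2.
\]
This is negative for $\|\nabla_1h\|>2$. The supremum defining $\cJ(k)$ can thus be restricted to $\|\nabla_1h\|\leq2$, and $\cJ(k)\leq\cF_\tau(k)$.\\

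\noindent\textbf{Proof of (ii).} We first note that $C_0\leq\bar\sigma$. Indeed $\Delta\bar\sigma=-2|\nabla\bar\rho|^2$, so that $f_t=e^{-tA/2}f$ satisfies $\frac d{dt}\int\bar\sigma f_t^2=-Q(f_t)-\int|\nabla\bar\rho|^2f_t^2$. It suffices to integrate this in time.

Pick $x_0\in D$ with $\bar\rho(x_0)\neq1/2$, and let $\sigma_0=\bar\sigma(x_0)$. Take a non-zero $\chi\in C_c^\infty(\R^d)$ with values between $0$ and $1/2-\bar\rho(x_0)$. For small $\delta>0$, set
\[
u=\chi\Big(\frac{\cdot-x_0}\delta\Big),\qquad\kappa=\frac1{\sigma_0\|u\|^2},\qquad h=\kappa\,f\otimes f.
\]
Consider first $f=u$, and recall~\eqref{eq_I}. As $\delta\to0$, one has $\limsup\kappa C_0(u)\leq1$, and
\[
\delta^{2-d}\,\Phi_h(u\otimes u)\to\frac18\int\frac{|\nabla\chi|^2}{\sigma_0},\qquad
\delta^{2-d}I(u)\to\frac18\int\frac{|\nabla\chi|^2}{\sigma(\bar\rho(x_0)+\chi)}.
\]
The second limit is strictly smaller. We can therefore fix $\delta$, and then $f\in\cE$ close to $u$ in $H^1_0$, so that
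\[
0<\bar\rho+u<1,\qquad\Phi_h(u\otimes u)>I(u),\qquad\kappa C_0(f)\leq2.
\]

The constant current $w=\frac12\nabla u$ satisfies $\cU w=u$. Apply Lemma~\ref{lem_cut} with $\lambda=1$ and with $\theta$ equal to $1-\eps$ on an interval of length $L$, with two ramps of length $1$. Give the resulting excursion the weight $t/L$. Letting $L\to\infty$ and then $\eps\to0$, we find $(t\,u\otimes u,tI(u))\in\bar\cA_\infty$. Hence $\cF_\infty(k)\leq tI(u)$ for $k=k_0+t\,u\otimes u$.

On the other hand, let $w\in L^2$ and $z=\cU w$. Since $h\geq0$, \eqref{eq_id} gives $\Phi_h(K^-(w))\leq S_0(w)$. By~\eqref{eq_C0}, \eqref{eq_U} and the Cauchy--Schwarz inequality,
\[
\frac14\langle z_0,hz_0\rangle=\frac\kappa4\Big(\int_{-\infty}^0\langle w_r,\nabla e^{rA/2}f\rangle\,dr\Big)^2\leq\frac12\int_{-\infty}^0\int_D\frac{|w|^2}{\bar\sigma}.
\]
So~\eqref{eq_id} also gives $\Phi_h(K^+(w))\leq S_0(w)$. By~\eqref{eq_crit}, $\cF_0(k)\geq J_h(C_0)+t\,\Phi_h(u\otimes u)$, which exceeds $tI(u)$ for large $t$.\\

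\noindent\textbf{Proof of (iii).} By~\eqref{eq_id}, $\Phi_h(K(w))\leq S_0(w)$ for all $h$ and $w$. Assume that $\bar\rho$ is constant, and let $z=\cU w$. Bessel's inequality gives
\[
\iint|w|^2\geq\sum_m\int_\R\frac{(\dot z_m+a_mz_m/2)^2}{a_m}\,dt=\sum_m\int_\R\Big(\frac{\dot z_m^2}{a_m}+\frac{a_mz_m^2}4\Big)dt,
\]
with equality for the current $\sum_ma_m^{-1}(\dot z_m+a_mz_m/2)\nabla\psi_m$. The last integrand is invariant under time reversal. The reflected paths $t\mapsto z_{\pm|t|}$ are thus produced by currents $w^\pm$ with $S_0(w^\pm)\leq2S_0(w)$. Since $K(w^\pm)=2K^\pm(w)$, we get $\Phi_h(K^\pm(w))\leq S_0(w)$. Then~\eqref{eq_crit} gives $\cF_0\geq\cJ$. If $\bar\rho\equiv1/2$, then $S_\lambda\geq S_0$ for all $\lambda$, and~\eqref{eq_crit} applies for all $\tau$.\\

\noindent\textbf{Proof of (iv).} Let $F\in H^2\cap H^1_0(-1,1)$ be defined by $F'=\bar\sigma^{-1/2}-c_1$, where $c_1=\frac12\int\bar\sigma^{-1/2}$. Then
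\[
\int(\bar\sigma F')'F''=-\frac14\int\frac{(\bar\sigma')^2}{\bar\sigma^2}+\frac{c_1}2\int\frac{(\bar\sigma')^2}{\bar\sigma^{3/2}}.
\]
As $\rho_-\to0$, the two integrals on the right are of order $\rho_-^{-1}$ and $\rho_-^{-1/2}$, while $c_1$ stays bounded. The left-hand side is thus negative for small $\rho_-$. By density, it is negative for some $F\in\cE$.

Set $g=AF$ and $u=(A+\mu)^{-1}Qg$, where $Qg=-(\bar\sigma g')'$. As $\mu\to0$, $\langle u,g\rangle\to\int(\bar\sigma F')'F''$. Fix $\mu>0$ with $\langle u,g\rangle<0$, and let
\[
h=\frac{g\otimes g}{\langle u,g\rangle},\qquad w_t=\frac12e^{\mu t/2}\,\bar\sigma g'\,\one_{t<0}.
\]
For $t\leq0$, one has $z_t=(\cU w)_t=e^{\mu t/2}u$ and $hz_t=e^{\mu t/2}g$. By~\eqref{eq_id},
\[
\Phi_h(K^-(w))=S_0(w)-\frac14\langle u,g\rangle>S_0(w).
\]
Since $S_0$ is quadratic, $k=k_0+rK^-(w)$ satisfies $\cF_0(k)\leq rS_0(w)<J_h(k)$ for large $r$.\qed

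\appendix
\section{Macroscopic excursions}\label{app}

Let $u=\cU w$ and $w_m=a_m^{-1/2}\langle w,\nabla\psi_m\rangle$, so that $\sum_mw_m^2\leq\|w\|^2$. Apply Young's convolution inequality and the Cauchy--Schwarz inequality to each mode of~\eqref{eq_U}, recalling that $a_m>2$. This gives
\begin{equation}\label{eq_energy}
\int_\R\|\nabla u\|^2\leq4\int_\R\|w\|^2,\qquad\|u_t\|^2\leq\int_{-\infty}^t\|w\|^2,\qquad\|\nabla A^{-1}u_t\|^2\leq\int_{-\infty}^te^{r-t}\|w_r\|^2dr.
\end{equation}
In particular, the entries of $K^\pm(w)$ are continuous functions of $w\in L^2$. Formula~\eqref{eq_U} still defines $u_t\in L^2(D)$ for $t\leq t_1$ when only $\int_{-\infty}^{t_1}e^r\|w_r\|^2dr$ is finite.

\begin{lemma}\label{lem_cut}
Let $\int_{-\infty}^{t_1}e^r\|w_r\|^2dr<\infty$, $u=\cU w$ and $\lambda\geq0$. Assume $0\leq\bar\rho+\lambda u\leq1$ up to time $t_1$. Let $\theta$ be Lipschitz, with compact support in $(-\infty,t_1]$ and $0\leq\theta\leq1-\eps$. Then $w^\theta=\theta w+\theta'\nabla A^{-1}u$ satisfies $\cU w^\theta=\theta u$, and
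\begin{equation}\label{eq_cut}
S_\lambda(w^\theta)\leq\frac12\int_{-\infty}^{t_1}\Big(\theta(r)+\frac1{\eps\sigma_*}\int_r^\infty\theta'(t)^2e^{r-t}dt\Big)\int_D\frac{|w_r|^2}{\sigma(\bar\rho+\lambda u_r)}\,dr.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $\langle\nabla A^{-1}u,\nabla\psi_m\rangle=\langle u,\psi_m\rangle$. By concavity, $\sigma(\bar\rho+\lambda\theta u)\geq\theta\sigma(\bar\rho+\lambda u)+\eps\sigma_*$. The Cauchy--Schwarz inequality then gives
\[
\frac{|w^\theta|^2}{\sigma(\bar\rho+\lambda\theta u)}\leq\frac{\theta|w|^2}{\sigma(\bar\rho+\lambda u)}+\frac{(\theta')^2|\nabla A^{-1}u|^2}{\eps\sigma_*}.
\]
Conclude with the last bound in~\eqref{eq_energy} and $\sigma\leq1$.
\end{proof}

A current $w$ is \emph{$\lambda$-regular} if $w$ and $\cU w$ are continuous with compact support in $\R\times\bar D$, and $0<\bar\rho+\lambda\,\cU w<1$ everywhere. The next lemma is a version of the usual density argument of hydrodynamic large deviations~\cite{BDGJL,FLM}.

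\begin{lemma}\label{lem_reg}
If $S_\lambda(w)<\infty$, there are $\lambda$-regular currents $w^j\to w$ in $L^2$ with $\limsup_jS_\lambda(w^j)\leq S_\lambda(w)$. If $w$ and $\cU w$ have compact time support in an open interval, one can require the same of $w^j$ and $\cU w^j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem_cut} with $\theta(t)=(1-\eps)(1-|t|/L)_+$, and let $L\to\infty$ and then $\eps\to0$. This reduces the problem to the case where $w$ and $u=\cU w$ have compact support and $\eps'\leq\bar\rho+\lambda u\leq1-\eps'$, for some $0<\eps'<\sigma_*$.

Apply to the component $w^\alpha$ the heat semigroup $e^{\delta\Delta}$, with Neumann conditions on the faces $x_\alpha=\pm1$ and Dirichlet conditions on the other faces. The function $\partial_\alpha\psi_m$ is an eigenfunction of this semigroup, with eigenvalue $e^{-\delta a_m}$. So $u$ is replaced by $e^{-\delta A}u$. The functions $\bar\rho-\eps'$ and $1-\eps'-\bar\rho$ are non-negative and harmonic, hence are decreased by $e^{-\delta A}$. The bounds on $\bar\rho+\lambda u$ are therefore preserved. They are also preserved by a convolution in time at scale $\delta$, after which the current is $\lambda$-regular. As $\delta\to0$, the new current and its image by $\cU$ converge to $w$ and $u$ in $L^2$. The denominator in the action stays bounded below, so the action converges.
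\end{proof}

\end{document}
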